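\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,enumerate,bbm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\Dcb}{\Delta^{\mathrm{cb}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\spn}{span}

\title{Completely coarse maps are $\R$-affine below dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Completely coarse maps on an operator space, or on its unit ball, are known to be $\R$-affine. We prove this for every connected subset of Hausdorff dimension less than $2$, and show that it fails in dimension $2$. On an arbitrary subset, a completely coarse function is affine up to a remainder of order $t^2\log(1/t)$, and this order is optimal. We also find the growth rates that force a map to be affine. As an application, every completely Lipschitz in small scale embedding has a derivative at the origin which is a complete $\R$-isomorphic embedding.
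\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be $\R$ or $\C$. A \emph{$\K$-operator space} is a closed subspace $X$ of the bounded operators on a $\K$-Hilbert space $H$, and $M_n(X)$ is normed by its action on $H^n$. Subsets of operator spaces are called \emph{operator metric spaces}. If $E\subset X$ and $f:E\to Y$ is a map into another operator space, its \emph{amplifications} $f_n:M_n(E)\to M_n(Y)$ are given by $f_n([x_{ij}])=[f(x_{ij})]$. Put
\[
\Delta_{f_n}(t)=\sup\{\|f_n(a)-f_n(b)\| : \|a-b\|\le t\},\qquad \Dcb_f(t)=\sup_n\Delta_{f_n}(t).
\]
The map $f$ is \emph{completely coarse} if $\Dcb_f(t)<\infty$ for all $t>0$, and \emph{completely Lipschitz} if $\sup_{t>0}\Dcb_f(t)/t<\infty$. We call $f$ \emph{$\R$-affine} if there is an $\R$-linear map $T:\spn_\R(E-E)\to Y$, its \emph{linear part}, such that $f(a)-f(b)=T(a-b)$ for all $a,b\in E$.

These classes of maps were introduced by Braga and Sinclair \cite{BS}. Braga and Ch\'avez-Dom\'inguez proved that completely coarse maps are $\R$-affine when $E=X$ \cite[Theorem 1.1]{BCD21}, and later when $E$ is the closed unit ball $B_X$ \cite[Theorem 1.3]{BCD24}. The latter is the strongest result of this kind that we know of. Other work has turned to weaker notions of morphism \cite{BCDS,Braga,BO,CDD}. Both proofs use Hadamard matrices to show that $f$ preserves midpoints, so they apply to convex domains but not, for instance, to a circle.

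The purpose of this paper is to treat general operator metric spaces. Our main theorem says that convexity can be replaced by a condition on dimension.

\begin{theorem}\label{ThmMain}
Let $X$ and $Y$ be $\K$-operator spaces. Let $E\subset X$ be such that any two points of $E$ lie in a connected subset of $E$ of Hausdorff dimension less than $2$. If $f:E\to Y$ satisfies $\Dcb_f(t)<\infty$ for some $t>0$, then $f$ is $\R$-affine, its linear part $T$ is completely bounded, and
\[
\Dcb_f(s)=s\|T\|_{\cb}\quad\text{for all } s>0.
\]
The number $2$ is optimal: some arc of Hausdorff dimension $2$, in a finite dimensional operator space, carries a completely coarse function which is not $\R$-affine.
\end{theorem}

The hypothesis covers convex sets, connected open sets, and all sets connected by rectifiable paths, such as spheres of real dimension at least one. The same method describes what survives with no hypothesis on $E$. Define the increasing function
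\[
\theta(t)=t^2\log(e/t)\quad(0<t\le1),\qquad\theta(0)=0.
\]

\begin{theorem}\label{ThmTaylor}
Let $E$ be any subset of a $\K$-operator space $X$, and let $f:E\to\R$ satisfy $M=\Dcb_f(1)<\infty$. There is an $\R$-linear $\phi:X\to\R$ with $\|\phi\|\le 8M$ such that
\[
|f(a)-f(b)-\phi(a-b)|\le 10^4M\,\theta(\|a-b\|)\quad\text{whenever }\|a-b\|\le1 .
\]
The function $\theta$ is optimal: if $\omega:(0,1]\to(0,\infty)$ is $o(\theta)$ at $0$, there is a completely coarse function on a compact operator metric space for which no $\phi$ gives a remainder $O(\omega(\|a-b\|))$.
\end{theorem}

Corollary \ref{CorIneq} is the vector valued form of this estimate. The logarithm is an infinite dimensional phenomenon. When $\dim X<\infty$ it disappears, and the expansion then characterizes complete coarseness (Proposition \ref{PropFinite}).

In the last section we weaken the growth assumption. On convex sets a completely coarse map satisfies $\Dcb_f(t)=O(t)$ as $t\to\infty$. It turns out that $o(t^2)$ is enough, on any domain.

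\begin{theorem}\label{ThmLarge}
Let $X$ and $Y$ be $\K$-operator spaces, $E\subset X$ and $f:E\to Y$.
\begin{enumerate}
\item If $\liminf_{t\to\infty}\Dcb_f(t)/t^2=0$, or if $\liminf_n\Lip(f_n)/\sqrt n=0$, then $f$ is $\R$-affine. Both rates are optimal.
\item If $f$ is $\R$-affine with linear part $T$, then $\lim_{t\to\infty}\Dcb_f(t)/t=\|T\|_{\cb}$.
\end{enumerate}
In particular, the completely Lipschitz maps on $E$ are exactly the $\R$-affine maps with completely bounded linear part.
\end{theorem}

On a ball, it suffices to control $f$ at a single base point.

\begin{theorem}\label{ThmSmall}
Let $X$ and $Y$ be $\K$-operator spaces, and let $f:B_X\to Y$ satisfy $M=\sup\{\|f_n(x)\|: n\in\N,\ x\in B_{M_n(X)}\}<\infty$. There is an $\R$-linear $T:X\to Y$ with $\|T\|_{\cb}\le M$ such that
\[
\|f_n(x)-T_n(x)\|\le CM\|x\|^2\quad\text{for all } n\in\N\text{ and } x\in B_{M_n(X)},
\]
where $C$ is a universal constant.
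\end{theorem}

The completely Lipschitz in small scale embeddings of \cite{BCD24} were shown there to preserve a growth parameter of homogeneous Hilbertian spaces \cite[Theorem 1.7]{BCD24}. By Theorem \ref{ThmSmall}, for arbitrary operator spaces such an embedding exists only if a complete $\R$-isomorphic embedding does (Corollary \ref{CorEmb}).

\section{Preliminaries}

We refer to \cite{Pisier} for operator spaces. Unless stated otherwise, $X$ and $Y$ are $\K$-operator spaces, $E\subset X$ is nonempty, and $f:E\to Y$. We write $[n]=\{1,\dots,n\}$. The symbol $\one_A\in\R^n$ is the indicator vector of $A\subset[n]$, $\one=\one_{[n]}$, and $\mathbbm{1}_n=\one\one^T$. We use freely that $\|c\otimes u\|=\|c\|\|u\|$ for a scalar matrix $c$ and $u\in M_m(X)$.

\subsection{Increments}
An \emph{increment of level $m$} is a pair
\[
(u,v)=(a-b,\ f_m(a)-f_m(b)),\qquad a,b\in M_m(E).
\]
It satisfies $\|v\|\le\Dcb_f(\|u\|)$. The pairs $(0,0)$ and $(-u,-v)$ are also increments. Hence, if $(u_k,v_k)$ are increments of level $m$ and $c_k$ are $n\times n$ matrices with entries in $\{0,\pm1\}$ and pairwise disjoint supports, then
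\begin{equation}\label{EqBlock}
\Big(\sum_kc_k\otimes u_k,\ \sum_kc_k\otimes v_k\Big)\ \text{ is an increment of level } nm.
\end{equation}

\begin{lemma}\label{LemChain}
Let $E$ be as in Theorem \ref{ThmMain}, $a,b\in E$ and $0<\eps\le1$. There are $a=x_0,\dots,x_k=b$ in $E$ with $\|x_i-x_{i-1}\|\le\eps$ for all $i$ and $\sum_i\theta(\|x_i-x_{i-1}\|)\le\eps$.
\end{lemma}

\begin{proof}
Take a connected $F\subset E$ containing $a$ and $b$, and $p<2$ larger than its dimension. Since $\theta(t)=O(t^p)$, we can cover $F$ by relatively open sets $O_j$ of diameter at most $\eps$ with $\sum_j\theta(\operatorname{diam}O_j)\le\eps$. By connectedness there are distinct $O_{j_1},\dots,O_{j_k}$, each meeting the next, with $a\in O_{j_1}$ and $b\in O_{j_k}$. Pick $x_i\in O_{j_i}\cap O_{j_{i+1}}$ for $0<i<k$.
\end{proof}

\subsection{Substitutes for Hadamard matrices}
We need a dense substitute and a sparse one. The dense one is standard.

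\begin{lemma}\label{LemDense}
There is a universal $C_0\ge1$ such that, for every probability vector $(p_k)_{k\le\ell}$ and every $N\in\N$, there are $0$--$1$ matrices $G_1,\dots,G_\ell$ with
\[
\sum_kG_k=\mathbbm{1}_N\quad\text{and}\quad\sum_k\|G_k-p_k\mathbbm{1}_N\|\le C_0\ell\sqrt N.
\]
\end{lemma}

\begin{proof}
Assign each position independently to $G_k$ with probability $p_k$. An $N\times N$ matrix with independent centered entries in $[-1,1]$ has expected norm at most $C_0\sqrt N$ \cite{Latala}. Sum over $k$ and choose an outcome not exceeding the mean.
\end{proof}

For $n\ge2$ let $P=\mathbbm{1}_n/n$ and $Q=I-P$. For nonempty $A\subset[n]$ let
\[
w_A=|A|^{-1/2}Q\one_A.
\]
Call a sequence $A_1,\dots,A_s$ of nonempty subsets of $[n]$, with $0\le s\le n$, \emph{balanced} if $S=\sum_iw_{A_i}w_{A_i}^T$ and $\mu=4+4s/n$ satisfy
\[
\|S\|<\mu\quad\text{and}\quad\tr(\mu-S)^{-1}\le n/4 .
\]
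The empty sequence is balanced. Part (2) below is the upper barrier argument of Batson, Spielman and Srivastava \cite[Lemma 3.3]{BSS}, applied to a random set.

\begin{lemma}\label{LemBalanced}
Let $A_1,\dots,A_s$ be balanced.
\begin{enumerate}
\item The matrix with columns $w_{A_i}$ has norm at most $\sqrt8$. If $|A_i|\le K\le n/2$ for all $i$, then each point of $[n]$ lies in at most $32K$ of the $A_i$.
\item Let $s<n$, $a\in[n]$ and $F\subset[n]$ with $a|F|<n/2$. There is a set $A$ of size $a$, disjoint from $F$, such that $A_1,\dots,A_s,A$ is balanced.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\|S\|\le8$, and each $A_i$ containing $j$ contributes at least $1/(4K)$ to $S_{jj}$.

(2) Put $\mu'=\mu+4/n$, $R=(\mu'-S)^{-1}$ and $\Phi=\tr(\mu-S)^{-1}$. Then
\[
\delta:=\Phi-\tr R=\tfrac4n\tr\big((\mu-S)^{-1}R\big)\ge\tfrac4n\tr R^2>0 .
\]
Let $A$ be a uniformly random set of size $a$, and let $w=w_A$. By symmetry $\mathbb E\,ww^T$ is a multiple of $Q$. Its trace is $1-a/n$, so $\mathbb E\,ww^T\le I/n$. Thus
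\[
Z=w^TRw+\delta^{-1}w^TR^2w\quad\text{satisfies}\quad\mathbb EZ\le\tfrac14+\tfrac14 .
\]
So $Z<1$ with probability at least $1/2$, while $A$ meets $F$ with probability at most $a|F|/n<1/2$. Fix $A$ disjoint from $F$ with $Z<1$. As $w^TRw<1$, we have $\|S+ww^T\|<\mu'$. By the Sherman--Morrison formula,
\[
\tr(\mu'-S-ww^T)^{-1}=\tr R+\frac{w^TR^2w}{1-w^TRw}\le\tr R+\delta=\Phi.\qedhere
\]
\end{proof}

\subsection{Obtaining linear functionals}

\begin{lemma}\label{LemHB}
Let $f:E\to\R$, $\alpha\ge0$ and $\omega:[0,1]\to[0,\infty)$. Suppose that
\[
\Big|\sum_k\lambda_kv_k\Big|\le\alpha\Big\|\sum_k\lambda_ku_k\Big\|+\sum_k|\lambda_k|\,\omega(\|u_k\|)
\]
for all finite families of real numbers $\lambda_k$ and increments $(u_k,v_k)$ of level $1$ with $\|u_k\|\le1$. Then there is an $\R$-linear $\phi:X\to\R$ with $\|\phi\|\le\alpha$ such that $|v-\phi(u)|\le\omega(\|u\|)$ for every such increment $(u,v)$.
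\end{lemma}

\begin{proof}
Taking the infimum over these families, including the empty one, set
\[
p(x)=\inf\Big\{\alpha\Big\|x-\sum_k\lambda_ku_k\Big\|+\sum_k|\lambda_k|\,\omega(\|u_k\|)+\sum_k\lambda_kv_k\Big\}.
\]
The hypothesis gives $|p(x)|\le\alpha\|x\|$. Moreover $p$ is sublinear and $p(\pm u)\le\omega(\|u\|)\pm v$. By the Hahn--Banach theorem there is an $\R$-linear $\phi\le p$, and any such $\phi$ works.
\end{proof}

\section{The main result}

As in \cite{BCD21}, we arrange many small increments in one matrix so that they cancel in $X$ and add up in $Y$. Now, however, the number of different increments is unbounded, and the triangle inequality loses too much. We therefore give each increment a sign pattern of low rank, and make different patterns almost orthogonal. The pattern must have a large total sum but small row and column sums. Here is a small example:
\[
\begin{pmatrix}
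-1&-1&1&1&0&0\\ -1&-1&0&0&1&1\\ 1&0&0&0&0&0\\ 1&0&0&0&0&0\\ 0&1&0&0&0&0\\ 0&1&0&0&0&0
\end{pmatrix}.
\]

In general, fix an integer $J\ge0$. Take pairwise disjoint \emph{row sets} $A_{j,s}\subset[n]$ and pairwise disjoint \emph{column sets} $B_{j,s}\subset[n]$, for $0\le j\le J$ and $s\in\{1,2\}$, with $|A_{j,s}|=|B_{j,s}|=2^j$. Their \emph{staircase of length $J$} is
\[
c=\sum_{j=0}^J\sum_s\one_{A_{j,s}}\one_{B_{J-j,s}}^T-\sum_{j=0}^{J-1}\sum_{s,s'}\one_{A_{j,s}}\one_{B_{J-1-j,s'}}^T .
\]
The example has $J=1$. The alternating pattern is that of Smolyak's formula for sparse grids \cite{Smolyak}.

\begin{lemma}\label{LemStair}
The entries of $c$ lie in $\{0,\pm1\}$, and:
\begin{enumerate}
\item $PcP=2^{J+1}P/n$;
\item $Qc\one=2^{J/2}(w_{A_{J,1}}+w_{A_{J,2}})$ and $Qc^T\one=2^{J/2}(w_{B_{J,1}}+w_{B_{J,2}})$;
\item $QcQ=\sum_{\alpha,\beta}\kappa_{\alpha\beta}w_{A_\alpha}w_{B_\beta}^T$, where $\alpha,\beta$ run over the pairs $(j,s)$ and $\|\kappa\|\le(1+\sqrt2)2^{J/2}$.
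\end{enumerate}
\end{lemma}

\begin{proof}
The rectangles defining $c$ are disjoint. A row in $A_{j,s}$ has sum $2^{J-j}-2\cdot2^{J-1-j}=0$ if $j<J$, and sum $1$ if $j=J$. The same holds for columns. This gives (1) and (2). In (3), the first sum in $c$ contributes $2^{J/2}$ times a permutation matrix to $\kappa$. The second contributes $-2^{(J-1)/2}$ times a matrix made of copies of $\mathbbm{1}_2$ in disjoint rows and columns.
\end{proof}

The following is our key estimate.

\begin{proposition}\label{PropKey}
Let $r>0$. Let $(u_k,v_k)$ be finitely many increments of the same level with $\|u_k\|\le r$, and let $\lambda_k\in\R$ satisfy $\sum_k|\lambda_k|\,\theta(\|u_k\|/r)\le1/6$. Then
\[
\Big\|\sum_k\lambda_kv_k\Big\|\le\Dcb_f(t)\quad\text{for every }\ t>\Big\|\sum_k\lambda_ku_k\Big\|+26r .
\]
\end{proposition}

\begin{proof}
We may assume $\lambda_k\ge0$ and $u_k\ne0$. Let $J_k$ be the largest integer with $2^{J_k/2}\|u_k\|\le r$. Writing $s=\|u_k\|/r$, we have $2^{-J_k}<2s^2$ and $J_k+1\le3\log(e/s)$. Hence
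\begin{equation}\label{EqBudget}
\sum_k\lambda_k(J_k+1)2^{-J_k}\le1 .
\end{equation}
Let $K=\max_k2^{J_k}$, $n>2000K^4$ and $n_k=\lfloor n\lambda_k2^{-J_k-1}\rfloor$.

We construct $n_k$ staircases of length $J_k$ for each $k$, with pairwise disjoint supports. Their row sets will together form a balanced sequence, and so will their column sets. By \eqref{EqBudget}, each of the two sequences has at most $n$ terms.

The staircases are built one at a time, and each uses fewer than $4K$ rows and fewer than $4K$ columns. To build the next one, first choose its row sets by Lemma \ref{LemBalanced}(2), each avoiding those already chosen for this staircase. By Lemma \ref{LemBalanced}(1), at most $128K^2$ earlier staircases share a row with it, and these use at most $512K^3$ columns. Now choose its column sets by Lemma \ref{LemBalanced}(2), avoiding those columns and each other. At every step $a\le K$ and $|F|\le516K^3$, so the lemma applies. Each earlier staircase shares no row or no column with the new one, so the supports are disjoint.

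Index the staircases as $c_p$, and write $(u_p,v_p)$ and $J_p$ for the increment and the length belonging to $c_p$. By \eqref{EqBlock},
\[
U=\sum_pc_p\otimes u_p\quad\text{and}\quad V=\sum_pc_p\otimes v_p
\]
form an increment. Let $W$ be the matrix whose columns are the vectors $w_A$ of all row sets $A$, and define $W'$ likewise from the column sets. Both have norm at most $\sqrt8$. We let scalar matrices act on the first tensor factor.

By Lemma \ref{LemStair}(3), $QUQ=W\big(\bigoplus_p\kappa^{p}\otimes u_p\big)W'^T$. Therefore
\[
\|QUQ\|\le8(1+\sqrt2)\max_p2^{J_p/2}\|u_p\|\le20r .
\]
By Lemma \ref{LemStair}(2), $QUP=Wz\one^T/n$, where $z$ is a column with at most $n$ entries, each equal to $0$ or to some $2^{J_p/2}u_p$. So $\|z\|\le r\sqrt n$ and $\|QUP\|\le3r$. In the same way, $\|PUQ\|\le3r$. Lemma \ref{LemStair}(1) now gives
\[
\|U\|\le\Big\|\sum_k\frac{2^{J_k+1}n_k}{n}u_k\Big\|+26r,\qquad
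\|V\|\ge\|PVP\|=\Big\|\sum_k\frac{2^{J_k+1}n_k}{n}v_k\Big\| .
\]
The coefficients tend to $\lambda_k$ as $n\to\infty$. For large $n$ we thus have $\|U\|\le t$, hence $\|V\|\le\Dcb_f(t)$, and the result follows in the limit.
\end{proof}

We will use that $\theta(x/r)\le r^{-2}\theta(x)$ for $0\le x\le r\le1$.

\begin{proof}[Proof of the first assertion of Theorem \ref{ThmMain}]
Let $(w,z)=\sum_k\lambda_k(u_k,v_k)$ be a real linear combination of increments of level $m$, and let $s>\|w\|$. Choose $0<r\le1$ with $\|w\|+26r<s$. Every increment is a sum of increments supported on a single entry, and Lemma \ref{LemChain} splits each of those further along a chain. So, without changing $(w,z)$, we can arrange that $\|u_k\|\le r$ and $\sum_k|\lambda_k|\theta(\|u_k\|)\le r^2/6$. Proposition \ref{PropKey} gives $\|z\|\le\Dcb_f(s)$. By homogeneity,
\[
\|z\|\le\frac{\Dcb_f(s)}{s}\|w\|
\]
for all such $(w,z)$ and all $s>0$ with $\Dcb_f(s)<\infty$.

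Taking $m=1$ and $s=t$ shows that $T(w)=z$ is a well defined $\R$-linear map on $\spn_\R(E-E)$. Every matrix over this span occurs as some $w$, so $s\|T\|_{\cb}\le\Dcb_f(s)$ for all $s>0$. The opposite inequality holds because $f_m(a)-f_m(b)=T_m(a-b)$.
\end{proof}

\begin{corollary}\label{CorIneq}
Let $E$ be arbitrary and $M=\Dcb_f(1)<\infty$. For increments $(u_k,v_k)$ of the same level with $\|u_k\|\le1$, and $\lambda_k\in\R$,
\[
\Big\|\sum_k\lambda_kv_k\Big\|\le8M\Big\|\sum_k\lambda_ku_k\Big\|+10^4M\sum_k|\lambda_k|\,\theta(\|u_k\|).
\]
\end{corollary}

\begin{proof}
Suppose first that all $\|u_k\|\le1/30$. By Proposition \ref{PropKey} with $r=1/30$ and $t=1$, the left side is at most $M$ whenever $\|\sum\lambda_ku_k\|\le1/8$ and $\sum|\lambda_k|\theta(\|u_k\|)\le1/5400$. Homogeneity gives the inequality in this case. A term with $\|u_k\|>1/30$ satisfies $\|v_k\|+8M\|u_k\|\le9M\le8100M\theta(\|u_k\|)$, so such terms can be added by the triangle inequality.
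\end{proof}

Together with Lemma \ref{LemHB}, this proves the first assertion of Theorem \ref{ThmTaylor}.

\section{Optimality}

\subsection{Finite dimensional spaces}
Here completely coarse maps can be described exactly.

\begin{proposition}\label{PropFinite}
Suppose that $\dim X<\infty$, and let $t>0$. Then $\Dcb_f(t)<\infty$ if and only if there are an $\R$-linear $T:X\to Y$ and $C>0$ such that
\[
\|f(a)-f(b)-T(a-b)\|\le C\|a-b\|^2\quad\text{whenever }\|a-b\|\le t .
\]
\end{proposition}

\begin{proof}
Rescale so that $t=1$, and let $d=\dim_\R X$. Bounded $\R$-linear functionals are completely bounded, hence so is every $\R$-linear map on $X$.

For the ``if'' part we may therefore take $T=0$. Choose $\R$-linear functionals $\psi_1,\dots,\psi_d$ with $\|x\|^2\le\sum_k\psi_k(x)^2$ on $X$. If $([u_{ij}],[v_{ij}])$ is an increment with $\|[u_{ij}]\|\le1$, then all row and column sums of $[\|v_{ij}\|]$ are at most $C\sum_k\|\psi_k\|_{\cb}^2$. The Schur test bounds $\|[v_{ij}]\|$ by the same number.

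Conversely, let $M=\Dcb_f(1)$ and $\ell=d+2$. Suppose first that $f$ is real valued. We claim that
\begin{equation}\label{EqFinite}
\Big|\sum_k\lambda_kv_k\Big|\le25\ell(\ell+1)M\Big(\Big\|\sum_k\lambda_ku_k\Big\|+\sum_k|\lambda_k|\|u_k\|^2\Big)
\end{equation}
for increments of level $1$ with $\|u_k\|\le1$. We may assume $\lambda_k\ge0$. By Carath\'eodory's theorem for cones, applied to the vectors $(u_k,v_k,\|u_k\|^2)$, we may assume that there are at most $\ell$ terms. By homogeneity it suffices to bound the left side by $(\ell+1)M$ when the large parenthesis is at most $1/(25\ell)$. In that case $\sum_k\sqrt{\lambda_k}\|u_k\|\le1/5$.

Put $a_k=\lfloor\lambda_k\rfloor$ and let $n$ be large. For each $k$ with $a_k\ge1$, Lemma \ref{LemBalanced} gives a balanced sequence $A_{k,1},\dots,A_{k,n}$ of sets of size $a_k$, with $A_{k,i}$ disjoint from the sets $A_{k',i}$ chosen before. Let $c_k$ have rows $\one_{A_{k,i}}^T$, and let $c_k=0$ if $a_k=0$. The $c_k$ have disjoint supports, $c_kP=a_kP$, and $\|c_kQ\|\le\sqrt{8a_k}$. Since $\lambda_k-a_k\le\sqrt{\lambda_k}$,
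\[
\Big\|\sum_kc_k\otimes u_k\Big\|\le\Big\|\sum_k\lambda_ku_k\Big\|+(1+\sqrt8)\sum_k\sqrt{\lambda_k}\|u_k\|\le1 .
\]
So $|\sum a_kv_k|\le\|\sum c_k\otimes v_k\|\le M$ by \eqref{EqBlock}. As $|v_k|\le M$, this proves \eqref{EqFinite}. Lemma \ref{LemHB} now gives $T$, with $C$ and $\|T\|$ at most $25\ell(\ell+1)M$.

For general $Y$, embed $Y$ isometrically in a real space $\ell_\infty(\Gamma)$ using real parts of norm one functionals. These are complete contractions, so the scalar case gives a suitable map $S:X\to\ell_\infty(\Gamma)$. If $q$ is the quotient map onto $\ell_\infty(\Gamma)/Y$, then $\|qS(a-b)\|\le C\|a-b\|^2$ for $\|a-b\|\le1$. Let $\rho$ be a linear right inverse of $q$ on the finite dimensional space $qS(X)$. Then $T=S-\rho qS$ maps into $Y$ and works with a larger $C$.
\end{proof}

For $a,b\in E$, let $d_2(a,b)$ be the infimum of $\sum_i\|x_i-x_{i-1}\|^2$ over all finite chains $a=x_0,\dots,x_k=b$ in $E$.

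\begin{corollary}\label{CorFinite}
Let $E$ be a connected subset of a finite dimensional operator space. All completely coarse maps on $E$ are $\R$-affine if and only if $d_2\equiv0$.
\end{corollary}

\begin{proof}
If $d_2\equiv0$, summing the estimate of Proposition \ref{PropFinite} along chains shows that $f-T$ is constant. If $d_2(a,b)>0$, let $g=\min\{d_2(a,\cdot),1\}$. Then $|g(x)^k-g(y)^k|\le k\|x-y\|^2$, so every power of $g$ is completely coarse. These powers are linearly independent, because $g(E)$ is a nondegenerate interval. The real valued $\R$-affine functions on $E$ form a finite dimensional space, so some power is not $\R$-affine.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem \ref{ThmMain}]
We use an arc of the type going back to Whitney \cite{Whitney}. By Assouad's theorem \cite{Assouad}, the interval $[0,1]$ with the metric $|s-s'|^{1/2}$ admits a bi-Lipschitz embedding into some $\R^d$, and hence into a finite dimensional $\K$-operator space. The image is an arc of Hausdorff dimension $2$ whose endpoints have positive $d_2$-distance. Apply Corollary \ref{CorFinite}.
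\end{proof}

\subsection{The logarithm is necessary}
Let $\sigma\ge2$ be an integer and $m=\sigma^2$. Let $X_\sigma=\mathrm{MAX}(\ell_1^m)$, with unit vector basis $(e_l)$. The property we need is that $\|\sum_lD_l\otimes O_l\|\le\|\sum_lD_l\otimes e_l\|$ for scalar matrices $D_l$ and contractive matrices $O_l$. Put
\[
u_l=\frac1\sigma\Big(e_l-\frac1m\sum_ke_k\Big),\qquad E_\sigma=\{0,u_1,\dots,u_m\},\qquad\delta_\sigma=\frac{\log\sigma}{\sigma^2}.
\]
Define $f^\sigma:E_\sigma\to\R$ by $f^\sigma(0)=0$ and $f^\sigma(u_l)=\delta_\sigma$ for all $l$.

\begin{proposition}\label{PropLog}
For every $t>0$, we have $\sup_\sigma\Dcb_{f^\sigma}(t)<\infty$.
\end{proposition}

\begin{proof}
We write $\lesssim$ for inequalities up to constants depending only on $t$. An increment of $f^\sigma$ has the form $(U,V)=(\sum_lA_l\otimes u_l,\ \delta_\sigma\sum_lA_l)$, where each $A_l$, and also $\sum_lA_l$, has entries in $\{0,\pm1\}$. Set $B=\frac1m\sum_lA_l$ and $D_l=A_l-B$. Then $U=\sigma^{-1}\sum_lD_l\otimes e_l$ and $V=(\log\sigma)B$. Assuming $\|U\|\le t$, we must show that $\|B\|\lesssim1/\log\sigma$. We know that
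\begin{equation}\label{EqMax}
|B_{ij}|\le\frac14,\qquad\Big\|\sum_lD_l\otimes O_l\Big\|\le t\sigma\quad\text{for all contractions } O_l .
\end{equation}
Choose real unit vectors $\xi,\eta$ with $\xi^TB\eta=\|B\|$. After deleting some rows and columns from all our matrices and changing the signs of others, we may assume that all coordinates of $\xi$ and $\eta$ are positive. This preserves \eqref{EqMax} and $\|B\|$.

\emph{Step 1: choice of one index.} Let
\[
\tau_l=\max\Big\{\sum_{i,j}\xi_i\eta_j(D_l)_{ij}O_{ij}: O\text{ real},\ \|O\|\le1\Big\}.
\]
Testing \eqref{EqMax} against the vectors $\sum_i\xi_i\,e_i\otimes e_i$ and $\sum_j\eta_j\,e_j\otimes e_j$ gives $\sum_l\tau_l\le t\sigma$. Taking for $O_l$ signs, and then the matrix units of a column or of a row, gives
\[
\sum_l|\xi^TD_l\eta|\le t\sigma,\qquad\|D_l\|\le t\sigma,\qquad\sum_l\|D_l\eta\|^2+\sum_l\|D_l^T\xi\|^2\le2t^2\sigma^2 .
\]
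As $m=\sigma^2$, averaging yields an index $l$ for which $A=A_l$, $D=D_l$ and $\tau=\tau_l$ satisfy
\[
\tau+|\xi^TD\eta|\lesssim1/\sigma,\qquad\|D\eta\|+\|D^T\xi\|\lesssim1 .
\]
Since $A_{ij}\in\{0,\pm1\}$ and $|B_{ij}|\le1/4$, we have $|A_{ij}|\le2D_{ij}^2$ and $|A_{ij}|\le2A_{ij}D_{ij}$. The first inequality gives
\[
\nu:=\sum_{i,j}|A_{ij}|\xi_i\eta_j\le2\tau\|D\|\lesssim1 .
\]
So $\|B\|=\xi^TA\eta-\xi^TD\eta\lesssim1$. Consequently $\|A\|\lesssim\sigma$ and $\|A\eta\|+\|A^T\xi\|\lesssim1$. It remains to prove that $|\xi^TA\eta|\lesssim1/\log\sigma$.

\emph{Step 2: weighted degrees.} Let
\[
d_i=\frac1{\xi_i}\sum_j|A_{ij}|\eta_j,\qquad d'_j=\frac1{\eta_j}\sum_i|A_{ij}|\xi_i ,
\]
so that $\sum_i\xi_i^2d_i=\sum_j\eta_j^2d'_j=\nu$. Put $O_{ij}=A_{ij}/\sqrt{d_id'_j}$, with $O_{ij}=0$ where $A_{ij}=0$. By Cauchy--Schwarz,
\[
|x^TOy|^2\le\Big(\sum_{A_{ij}\ne0}\frac{\eta_j}{\xi_id_i}x_i^2\Big)\Big(\sum_{A_{ij}\ne0}\frac{\xi_i}{\eta_jd'_j}y_j^2\Big)\le\|x\|^2\|y\|^2 .
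\]
Thus $O$ is a contraction, and $|A_{ij}|\le2A_{ij}D_{ij}$ gives
\begin{equation}\label{EqDeg}
\sum_{A_{ij}\ne0}\frac{\xi_i\eta_j}{\sqrt{d_id'_j}}\le2\tau\lesssim\frac1\sigma .
\end{equation}

\emph{Step 3: the logarithmic gain.} Let $L=2\log\sigma$, $h_i=\min\{\log^+d_i,L\}$ and $h'_j=\min\{\log^+d'_j,L\}$. Then
\[
L\,\xi^TA\eta=\sum_{i,j}A_{ij}\xi_i\eta_j\big[h_i+h'_j+(L-h_i-h'_j)_+-(h_i+h'_j-L)_+\big].
\]
We show that each of the four resulting sums has absolute value $\lesssim1$.

As $h_i^2\le d_i$, the first is at most $\|A\eta\|\sqrt\nu$. Likewise, the second is at most $\|A^T\xi\|\sqrt\nu$. If $A_{ij}\neq0$ and $L-h_i-h'_j>0$, then
\[
L-h_i-h'_j\le\log\frac{\sigma^2}{d_id'_j}\le\frac{2\sigma}{\sqrt{d_id'_j}},
\]
so \eqref{EqDeg} bounds the third sum.

For the fourth, note that $(h_i+h'_j-L)_+$ is the measure of the set of $s\in(0,L)$ with $d_i>e^s$ and $d'_j>e^{L-s}$. Let $\mu(s)=\sum_{d_i>e^s}\xi_i^2$ and $\mu'(s)=\sum_{d'_j>e^s}\eta_j^2$. Both $\int_0^\infty e^s\mu(s)\,ds$ and $\int_0^\infty e^s\mu'(s)\,ds$ are at most $\nu$. By Cauchy--Schwarz, the fourth sum is at most
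\[
\|A\|\int_0^L\sqrt{\mu(s)\mu'(L-s)}\,ds\le\|A\|e^{-L/2}\nu\lesssim1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem \ref{ThmTaylor}]
The nonzero points of $E_\sigma$ have a common norm $t_\sigma\in[1/\sigma,2/\sigma]$, and $\theta(t_\sigma)\le10\delta_\sigma$. Choose $\sigma_1<\sigma_2<\cdots$ with $\omega(t_{\sigma_i})\le4^{-i}\delta_{\sigma_i}$. Let $X$ be the $c_0$-sum of the spaces $X_{\sigma_i}$, with coordinate projections $\pi_i$. The set $E=\bigcup_iE_{\sigma_i}$ is compact and $\pi_i(E)=E_{\sigma_i}$. By Proposition \ref{PropLog}, the function $f=\sum_i2^{-i}f^{\sigma_i}\circ\pi_i$ is completely coarse.

Let $\phi:X\to\R$ be $\R$-linear. The nonzero points of $E_{\sigma_i}$ add up to $0$, so one of them, say $a$, has $\phi(a)\le0$. Then
\[
f(a)-f(0)-\phi(a)\ge2^{-i}\delta_{\sigma_i}\ge2^i\omega(\|a\|).\qedhere
\]
\end{proof}

The examples in the last proof are not connected, and we have not been able to decide the following borderline case of Theorem \ref{ThmMain}. In finite dimensional spaces the answer is positive, by Corollary \ref{CorFinite} and the proof of Lemma \ref{LemChain}.

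\begin{question}
Let $E$ be a connected operator metric space whose $2$-dimensional Hausdorff measure is zero. Is every completely coarse map on $E$ $\R$-affine?
\end{question}

\section{Weaker growth conditions}

\begin{proof}[Proof of Theorem \ref{ThmLarge}]
Let $(\bar u,\bar v)=\sum_kp_k(u_k,v_k)$ be a convex combination of increments of the same level. By Lemma \ref{LemDense} and \eqref{EqBlock}, there is $C>0$ such that, for each $N$, the increment $(U,V)=\sum_k(G_k\otimes u_k,G_k\otimes v_k)$ satisfies
\begin{equation}\label{EqLarge}
\|U\|\le N\|\bar u\|+C\sqrt N,\qquad\|V\|\ge N\|\bar v\|-C\sqrt N .
\end{equation}

(1) If $f$ is not $\R$-affine, some real linear combination of increments of level $1$ has the form $(0,\bar v)$ with $\bar v\ne0$. After changing signs and rescaling, it is a convex combination. So $\Delta_{f_N}(C\sqrt N)\ge N\|\bar v\|/2$ for all large $N$, and both lower limits are positive.

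For optimality, consider $f(k)=|k|$ on $\mathbb Z$. Its increments satisfy $|v_{ij}|\le|u_{ij}|\le|u_{ij}|^2$. The Schur test gives $\Dcb_f(t)\le t^2$, and comparing Hilbert--Schmidt norms gives $\Lip(f_n)\le\sqrt n$.

(2) Every nonzero matrix over $\spn_\R(E-E)$ is a positive multiple of some $\bar u$, and $\bar v$ is the image of $\bar u$ under the amplification of $T$. For large $t$, take the largest $N$ with $N\|\bar u\|+C\sqrt N\le t$ in \eqref{EqLarge}. This gives $\liminf_{t\to\infty}\Dcb_f(t)/t\ge\|\bar v\|/\|\bar u\|$. So the lower limit is at least $\|T\|_{\cb}$, and $\Dcb_f(t)\le t\|T\|_{\cb}$ always holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSmall}]
Evaluating $f$ on $\mathbbm{1}_k\otimes x$ shows that
\begin{equation}\label{EqRepl}
k\|f_n(x)\|\le M\quad\text{whenever }k\in\N\text{ and }k\|x\|\le1 .
\end{equation}
In particular $f(0)=0$ and $\|f_n(x)\|\le2M\|x\|$ on $B_{M_n(X)}$.

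Let $c=3C_0$ and $0<s\le1$. Suppose that $x_1,x_2,x_3\in M_n(X)$ have norm at most $s$ and sum $0$. We claim that
\[
\|f_n(x_1)+f_n(x_2)+f_n(x_3)\|\le18c^2Ms^2 .
\]
This is clear if $cs>1$. Otherwise, apply Lemma \ref{LemDense} with $p_k=1/3$ and $N=\lfloor(cs)^{-2}\rfloor$. The matrix $\sum_kG_k\otimes x_k$ has norm at most $cs\sqrt N\le1$, and its image is $\sum_kG_k\otimes f_n(x_k)$. Hence
\[
\frac N3\Big\|\sum_kf_n(x_k)\Big\|\le M+c\sqrt N\cdot2Ms\le3M,
\]
and the claim follows from $N\ge(cs)^{-2}/2$.

Applying the claim to $(x,y,-x-y)$ and to $(x+y,-x-y,0)$, we get
\begin{equation}\label{EqCauchy}
\|f_n(x+y)-f_n(x)-f_n(y)\|\le36c^2Ms^2
\end{equation}
whenever $x$, $y$ and $x+y$ have norm at most $s$. We finish with Hyers' limiting argument \cite{Hyers}. For $\|x\|\le1$, \eqref{EqCauchy} gives
\[
\|2^jf_n(2^{-j}x)-2^{j+1}f_n(2^{-j-1}x)\|\le36c^2M2^{-j}\|x\|^2 .
\]
So $T(x)=\lim_j2^jf(2^{-j}x)$ exists for all $x\in X$, and $\|f_n(x)-T_n(x)\|\le72c^2M\|x\|^2$ on $B_{M_n(X)}$. By \eqref{EqCauchy}, $T$ is additive. By \eqref{EqRepl}, $\|T_n(x)\|\le M$ on $B_{M_n(X)}$. An additive map which is bounded on a ball is $\R$-linear.
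\end{proof}

For maps defined on the whole space, this strengthens \cite[Theorem 1.1]{BCD21} in another direction.

\begin{corollary}
Let $f:X\to Y$ and $M(r)=\sup\{\|f_n(x)\|:n\in\N,\ \|x\|\le r\}$. If $\liminf_{r\to\infty}M(r)/r^2=0$, then $f$ is $\R$-linear.
\end{corollary}

\begin{proof}
Apply Theorem \ref{ThmSmall} to $x\mapsto f(rx)$. With $T$ the derivative of $f$ at $0$, we get $\|f(x)-T(x)\|\le CM(r)\|x\|^2/r^2$ whenever $\|x\|\le r$ and $M(r)<\infty$. Now let $r\to\infty$ along a suitable sequence.
\end{proof}

The rate is again optimal, since $f(x)=x^2$ on $\K$ has $M(r)=r^2$ by the Schur test.

\subsection{Application to small scale embeddings}
Following \cite{BCD24}, a map $f:B_X\to Y$ is a \emph{completely Lipschitz in small scale embedding} if there is $L\ge1$ such that
\[
L^{-1}\|x-y\|\le\|f_n(x)-f_n(y)\|\le L\|x-y\|
\]
for all $n\in\N$ and all $x,y\in B_{M_n(X)}$.

\begin{corollary}\label{CorEmb}
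There is a completely Lipschitz in small scale embedding $B_X\to Y$ if and only if $X$ completely $\R$-isomorphically embeds into $Y$.
\end{corollary}

\begin{proof}
Given such an embedding $f$, we may assume $f(0)=0$. Theorem \ref{ThmSmall} provides an $\R$-linear $T$ with $T_n(x)=\lim_j2^jf_n(2^{-j}x)$. Hence $L^{-1}\|x\|\le\|T_n(x)\|\le L\|x\|$ for all $n$ and all $x\in M_n(X)$. For the converse, restrict a linear embedding to $B_X$.
\end{proof}

\end{document}
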